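# Closed-form product distributions for three-body recombination at ultra-low temperature

Claude

*Autonomous unpublished manuscript*

**Predicting which quantum states a reaction populates is a central aim of state-to-state chemistry. For ultracold three-body recombination, the known rules for the dependence on the binding energy $E_b$ rest on fits and on an approximate evaluation of a first-order model. Here we derive the rate into individual rovibrational levels in closed form, including its absolute size and interference phases. For a third atom with short-range interactions, the formula is asymptotically exact and contains every pair potential to all orders. For three identical bosons, we obtain the exact asymptotic form of the first-order model and correct its published exponent. For van der Waals molecules, this model and a third atom of constant cross section give the same three laws: $E_b^{-1/2}$ for a vibrational manifold, $E_b^{-5/6}$ for a typical level, and $E_b^{-7/6}$ at fixed rotation. The solution also shows that no exponent is universal.**

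A reaction of three atoms can end in hundreds of molecular states. Numerical methods now include many of them [1,2], but analytic solutions mainly concern large scattering lengths, where one weakly bound level is singled out [3].

For non-resonant collisions, Wolf *et al.* [4] resolved the Rb$_2$ products of $^{87}$Rb recombination down to $E_b=17\,\mathrm{GHz}\times h$. They proposed an $E_b^{-1/2}$ rule, both for single levels and for sums over rotation. Haze *et al.* [5] reached $77\,\mathrm{GHz}\times h$ and fitted single-level rates to $E_b^{-\alpha}$, finding $\alpha=0.80(14)$ in experiment and $0.77(10)$ in three-body calculations. From the leading order of the Alt-Grassberger-Sandhas (AGS) equations they estimated $\alpha=5/6+1/(3n)$ for a potential tail $-C_n/r^n$, and suggested that $\alpha\approx1$ might be universal. Later work uses this as the $1/E_b$ rule [6].

Here, we calculate the joint vibrational and rotational distribution analytically. The tools are established ones: Fermi's pseudopotential and the impulse approximation [7,8], near-dissociation theory [9], and stationary phase. Related classical binary-encounter theories describe the recombination of charged particles [10]. The new results are the state-resolved formulas, Eqs. 3 and 10, and the laws that follow from them. We do not obtain the all-orders exponent for three identical atoms.

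## Model and notation

Two identical bosons A form the molecule, and an atom B of mass $m_B$ carries away the momentum $q=2p$. The collision energy is zero, the forces are pairwise, and there is one spin channel. We set $\hbar=m_A=1$, so rate constants must be multiplied by $\hbar/m_A$. Kinematics enters through

$$p^2=\frac{m_B}{2+m_B}E_b,\qquad \xi=\frac{4p^2E_b}{(E_b+p^2)^2}=\frac{m_B(2+m_B)}{(1+m_B)^2}. \tag{1}$$

The A–A potential $-U(r)$ is a smooth, deep, single well with finite scattering length $a$ and tail $U=\beta^{n-2}/r^n$, $n>3$. Levels have an even rotational quantum number $R$ and a vibrational quantum number $v=-1,-2,\dots$ counted from threshold. The local vibrational spacing is $\omega$.

The intensity of the zero-energy pair wave inside the well is a length $\Lambda$ (Supplement 1). For $n=6$,

$$\Lambda=\bar a\left[1+(a/\bar a-1)^2\right],\qquad \bar a=0.478\,\beta. \tag{2}$$

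All results are leading terms for large $|v|$. Power laws refer to levels that are, in addition, much larger than the repulsive core.

## State-to-state rates for a short-range third atom

Let $b$ be the larger of the A–B range and the modulus of the A–B scattering length $a_B$. We take $|v|\to\infty$ at fixed $R/|v|$ with $qb$ bounded. No pair potential needs to be weak. In a thermal gas, molecules then form at the rate $K_3n_A^2n_B$ per volume, where (Supplements 2 and 3)

$$\boxed{K_3(v,R)=\frac{64\pi^2\Lambda\omega}{\xi}\left|\sum_j\frac{f(r_j)\cos\Phi_j}{\sqrt{U(r_j)\,|\ell'(r_j)|}}\right|^2} \tag{3}$$

The sum runs over the solutions of

$$\ell(r)\equiv pr\sqrt{1-\frac{E_b}{\xi U(r)}}=R+\tfrac12 . \tag{4}$$

Here $f(r)$ is the free A–B scattering amplitude at relative momentum $\kappa=m_B\sqrt{U}/(1+m_B)$ and at the angle given by $\sin^2(\vartheta/2)=E_b/(\xi U)$. The phases $\Phi_j$ are the action integrals of Eq. S9.

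The mechanism is as follows. The two A atoms fall towards each other and rebound. At the separation $r_j$, one of them strikes B, which takes up exactly the required energy and angular momentum. This can happen on the way in or on the way out, and the cosine is the interference of the two paths.

## Vibrational distribution

Summing Eq. 3 over levels removes the oscillations (Supplement 4). For any shape of the well, the rate per unit binding energy is

$$\frac{dK_3}{dE_b}=\frac{16\pi^2\Lambda}{\xi}\int_{\xi U>E_b}\frac{|f(r)|^2}{U(r)}\,dr . \tag{5}$$

The A–A scattering length therefore changes the height of the smoothed distribution but not its shape.

Consider first the contact limit $b\to0$, where $f=-a_B$ and $\sigma=4\pi a_B^2$. Let $\omega_0$ be the vibrational spacing at $R=0$. For a power-law tail, the flux into one such spacing is

$$\omega_0\frac{dK_3}{dE_b}=c_n\,\xi^{1/n}\,\frac{\sigma\Lambda}{\sqrt{E_b}},\qquad c_n=\frac{8\pi^2n}{(n+1)\,\mathrm B\!\left(\frac12+\frac1n,\frac12\right)}, \tag{6}$$

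where $\mathrm B$ is the beta function. The sum at fixed $v$ obeys the same law,

$$K_3(v)\equiv\sum_RK_3(v,R)\propto\frac{\sigma\Lambda}{\sqrt{E_b(v,0)}},$$

with the coefficient given by Eq. S10. **In this limit the rule of Ref. [4] for rotational sums is asymptotically exact, for every $n$ and every mass ratio.** Even the coefficient hardly depends on the tail: $c_4=26.4$, $c_6=26.2$ and $c_\infty=25.1$.

For a well of arbitrary shape, the rule survives as an upper bound,

$$\omega_0\frac{dK_3}{dE_b}\le\frac{4\pi^2}{\xi}\,\frac{\sigma\Lambda}{\sqrt{E_b}}. \tag{7}$$

The exponent does depend on the third atom. If $|f|^2\propto\kappa^{-2\zeta}$ at fixed angle, then $K_3(v)\propto E_b^{-1/2-\zeta}$. Two examples arise when $qb$ is made large after the limit has been taken. Unitarity-limited $s$-wave scattering has $\zeta=1$ and gives $E_b^{-3/2}$. Classical van der Waals scattering has $\zeta=1/3$ and gives $E_b^{-5/6}$.

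## Rotational distribution

Define $r_*$ by $\xi U(r_*)=E_b$, and set $s=r/r_*$ and $x=(R+\frac12)/(pr_*)$. In the tail, Eq. 4 becomes $x^2=s^2(1-s^n)$. It has two roots $s_1<s_2$ when

$$x^2<x_c^2=\frac{n}{n+2}\left(\frac{2}{n+2}\right)^{2/n}.$$

In the contact limit, Eq. 3 reads

$$K_3(v,R)=\frac{16\pi\sigma\Lambda\omega}{pE_b}\,x\,\bigl[A_1\cos\Phi_1+A_2\cos\Phi_2\bigr]^2,\qquad A_j^2=\frac{s_j^{\,n-1}}{\left|1-\frac{n+2}{2}s_j^n\right|}. \tag{8}$$

At a given binding energy, the fraction of molecules with scaled rotation above $x$ is $s_2^{n+1}-s_1^{n+1}$. The two roots merge at $x_c$, where the distribution peaks and then drops steeply. This is a rotational rainbow, of the kind known from inelastic scattering [11]. For equal masses and $n=6$, it lies at $R+\frac12=0.60\,(E_b/E_{\rm vdW})^{1/3}$, with $E_{\rm vdW}=4/\beta^2$.

Since $\omega/E_b\propto1/|v|$, the envelope of Eq. 8 scales as $E_b^{-1+1/n}$ for a typical level, meaning one at fixed $R/|v|$. At fixed $R$, we have $x\to0$ and only the outer root survives:

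$$K_3(v,R)=\frac{16\pi}{n}\,\frac{(2R+1)\,\sigma\Lambda\omega}{p^2r_*E_b}\cos^2\Phi_2\;\propto\;(2R+1)\,E_b^{-3/2+2/n}\cos^2\Phi_2. \tag{9}$$

## Three identical atoms

We now turn to the leading AGS order for three identical bosons, the model used in Refs. [5,12]. Here $\xi=3/4$ and $U(r_*)=q^2$. For $x<1$, its partial loss rate constant is (Supplement 5)

$$\boxed{L_3^{(1)}(v,R)=\frac{4608\pi^3}{n^2}\,\Lambda r_*^3\,\frac{\omega}{E_b}\,\frac{x}{\sqrt{1-x^2}}\,\sin^2\Theta\,\cos^2\!\left(\Sigma-\frac\pi4\right)} \tag{10}$$

The phases $\Theta$ and $\Sigma$ are given in Eqs. S12 and S13. The rainbow now lies at $x=1$. The table lists the exponents $\alpha$ of the envelopes $E_b^{-\alpha}$.

| | Fixed $R$ | Fixed $R/\lvert v\rvert$ | Sum over $R$ |
|---|---|---|---|
| Contact third atom, Eq. 8 | $3/2-2/n$ | $1-1/n$ | $1/2$ |
| Identical atoms, first order, Eq. 10 | $1+1/n$ | $1/2+2/n$ | $3/n$ |
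| **Both, for $n=6$** | **7/6** | **5/6** | **1/2** |

The fixed-$R$ exponent $7/6$ replaces the value $8/9$ that the analysis of Ref. [5] gives for the same model. That analysis holds two quantities constant which in fact decrease. The weight of the outermost lobe of the molecular wave function falls as $|v|^{-1/3}$, adding $1/9$ to the exponent. The squared amplitude of the two-body $t$ matrix falls as $r_*$, adding $1/6$.

The closed forms also expose two weaknesses of the first-order model.

First, we can test it for a contact third atom, where the answer is now known. There it predicts exactly $1/E_b$ at fixed $R$, which disagrees with Eq. 9 unless $n=4$.

Second, for $n=6$ the smoothed sum of Eq. 10 is

$$\frac{dL_3^{(1)}}{dE_b}=\frac{8\pi^3\Lambda\beta^2r_*}{E_b}. \tag{11}$$

For $^{87}$Rb, this puts about $5\times10^{-28}\,\mathrm{cm^6\,s^{-1}}$ between 1 and $77\,\mathrm{GHz}\times h$. That is an order of magnitude above the measured total of $(4.3\pm1.8)\times10^{-29}\,\mathrm{cm^6\,s^{-1}}$ [13]. The first-order model therefore does not establish a universal $1/E_b$ rule.

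## Comparison with measured distributions

The exponent $1/2$ is the one Wolf *et al.* reported for rotational sums. The exponent $5/6$ lies within the error bars of both fits by Haze *et al.* These findings are compatible, because a van der Waals manifold contains about $2|v|\propto E_b^{1/3}$ levels of even $R$.

The same count restricts any $R$-independent law $E_b^{-\alpha}$. Its total rate is at least a constant times $\sum_v|v|^{1-3\alpha}$, which stays finite in a deepening well only for $\alpha>2/3$. The $E_b^{-1/2}$ rule can thus continue to deep levels for manifolds, but not for every single level.

For rubidium, the agreement of exponents is suggestive and is not a derivation. A third Rb atom lies outside the controlled limit. The data of Ref. [5] also show neither the rise as $2R+1$ nor a clear rotational cutoff.

## Outlook

Equation 3 expresses a complete rovibrational distribution through two-body quantities, with no adjustable parameter. It provides an absolute benchmark for three-body codes, which can reach its limit by shrinking the range of two of the three pair potentials. Experiments would approach it with large molecules and a compact collision partner. The main open problem is the distribution when the third atom is attracted throughout the collapse of the pair, as it is for three Rb atoms.

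## Supplementary Materials and Methods

The derivations use the standard asymptotic methods of collision theory. Errors are estimated by their order in $1/|v|$, relative to the envelope of oscillating quantities.

### 1. Two-body wave functions

With $\lambda=R+\frac12$, define

$$k_0^2=U,\qquad k^2=U-E_b-\lambda^2/r^2,\qquad k_f^2=p^2-\lambda^2/r^2 .$$

Let $u_0$ be the zero-energy radial function, with $u_0\to r-a$ at large $r$. Let $u$ be the normalized bound state and $j_R$ the spherical Bessel function. Their WKB forms are

$$u_0\simeq\sqrt{\frac{\Lambda}{k_0}}\sin\theta_0,\qquad u\simeq\sqrt{\frac{\omega}{\pi k}}\sin\theta,\qquad rj_R(pr)\simeq\frac{\sin\theta_f}{\sqrt{pk_f}}. \tag{S1}$$

Each phase is $\pi/4$ plus the integral of its wave number from the inner turning point. The normalization of $u$ follows from $2\pi/\omega=\int dr/k$.

To find $\Lambda$, put $\nu=1/(n-2)$, $z=\int_r^\infty k_0\,dr=2\nu k_0r$, and $c=\beta\nu^{2\nu}\Gamma(1-\nu)/\Gamma(1+\nu)$. The exact solution in the tail is [9]

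$$u_0=\sqrt{\frac{\pi\nu r}{c\sin\pi\nu}}\,\bigl[cJ_{-\nu}(z)-aJ_\nu(z)\bigr].$$

For small $z$ it tends to $r-a$. For large $z$ it becomes $\sqrt{\Lambda/k_0}\cos(z+\pi w_0-\pi/4)$, with

$$\Lambda=\frac{|ce^{i\pi\nu}-a|^2}{c\sin\pi\nu},\qquad \pi w_0=\arg(ce^{i\pi\nu}-a)-\frac{\pi\nu}{2}. \tag{S2}$$

For $n=6$, $c=\sqrt2\,\bar a$, which gives Eq. 2.

Near a small core, $u$ is proportional to $u_0$. Matching their phases gives, with the tail form of $U$,

$$\int_0^\infty(k_0-\mathrm{Re}\,k)\,dr=\pi w,\qquad w=|v|-w_0 . \tag{S3}$$

Differentiation shows that $\omega=\partial E_b/\partial w$. Rescaling $r$ shows that, at fixed $\lambda/w$,

$$E_b\propto w^{2n/(n-2)},\qquad pr_*\propto w,\qquad \omega/E_b\propto1/w, \tag{S4}$$

and that all action integrals are proportional to $w$.

At fixed $w$, $E_b$ is a decreasing function of $\lambda^2$ that vanishes at $\lambda=(n-2)w$. Hence $x$ is a function of $\lambda/w$ that increases from 0 to $\infty$ along a manifold.

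### 2. Transition amplitude and its accuracy

Let $\mu=2m_B/(2+m_B)$ and $\mu_{AB}=m_B/(1+m_B)$. For an incoming wave of unit amplitude,

$$K_3=2\pi\sum_{m_R}\int\frac{d^3q}{(2\pi)^3}\,|T|^2\,\delta\!\left(\frac{q^2}{2\mu}-E_b\right)=\frac{\mu q}{4\pi^2}\sum_{m_R}\int d\Omega_q\,|T|^2 . \tag{S5}$$

In a thermal gas, the factor $1/2$ for counting pairs cancels the bunching factor 2.

We keep the A–A interaction exactly and expand $T$ in successive collisions of B. The impulse approximation [8] retains a single collision and describes it by the free A–B $t$ matrix. Since $qr_*\propto w$ and $qb$ is bounded, $b/r_*=O(1/w)$. Both omitted effects then vanish in our limit:

- A further collision, with either atom, requires the scattered wave to travel a distance of order $r_*$. This costs a factor $|f|/r_*=O(1/w)$.
- A collision lasts a time of at most order $1/q^2$, and the A–A force is of order $q^2/r_*$. During the collision, this force changes the momentum by a fraction $O(1/w)$.

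In the contact limit, the $t$ matrix is the constant $g=2\pi a_B/\mu_{AB}$. The A atoms sit at $\pm\mathbf r/2$, so

$$T=2g\int d^3r\,\frac{u}{r}\,Y^*_{Rm_R}(\hat{\mathbf r})\,\cos(\mathbf p\cdot\mathbf r)\,\frac{u_0}{r}=8\pi g\,i^R\,Y^*_{Rm_R}(\hat{\mathbf p})\,M,$$

where $M=\int u\,j_R(pr)\,u_0\,dr$. Using $\mu g^2=8\pi^2a_B^2/\xi$ in Eq. S5 gives

$$K_3(v,R)=\frac{512\pi^2a_B^2}{\xi}\,p\lambda M^2 . \tag{S6}$$

This is the exact leading term for $b\to0$. It holds for every level, including $v=-1$.

### 3. Stationary-phase evaluation

With Eq. S1, the integrand of $M$ is a sum of waves with wave numbers $k_0\pm k\pm k_f$. Because $k<k_0$, one of them can vanish only if $k=|k_0-k_f|$. The identity

$$(k_0-k_f)^2-k^2=E_b+p^2-2k_0k_f \tag{S7}$$

turns this condition into $2k_0k_f=E_b+p^2$, which is Eq. 4.

Since $E_b>p^2\ge k_f^2$, the condition implies $k_0>k_f>0$. Thus $k=k_0-k_f>0$, and no stationary point lies at a turning point. The relevant part of $\sin\theta_0\sin\theta\sin\theta_f$ is $\frac14\cos(S+\pi/4)$, where

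$$S(r)=\int_0^r\mathrm{Re}\,(k_0-k-k_f)\,dr'.$$

At a stationary point, differentiating Eq. S7 gives $S''=-(k_0k_f)'/k$. We also have $(k_0k_f)^2=p^2E_b/\xi+U(\ell^2-\lambda^2)/r^2$ for all $r$. Together these yield

$$S''(r_j)=-\frac{k_0\lambda\,\ell'}{k\,k_f\,r^2}.$$

Multiplying the amplitude of the integrand by $\sqrt{2\pi/|S''|}$, we obtain

$$M=\sum_j\sqrt{\frac{\omega\Lambda}{8p\lambda\,U|\ell'|}}\;\cos\Phi_j, \tag{S8}$$

$$\Phi_j=S(r_j)+\frac\pi4\bigl[1-\operatorname{sgn}\ell'(r_j)\bigr]. \tag{S9}$$

The error is $O(1/w)$ for separated roots. Equations S6 and S8 give Eq. 3 for constant $f$.

For finite $qb$, split $u_0$ into outgoing and incoming waves. The struck atom then has the local momentum $\mathbf k_A=\pm k_0\hat{\mathbf r}$. The $t$ matrix at this momentum is a slowly varying factor, so it does not move the stationary points. The angular integral is stationary at $\hat{\mathbf r}\cdot\mathbf p=\pm k_f$, and at the joint stationary points

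$$\mathbf k_A\cdot\mathbf q=2k_0k_f=E_b+p^2=\frac{q^2}{2\mu_{AB}} .$$

This is energy conservation for a free collision with B at rest. The $t$ matrix is therefore on shell and equals $-2\pi f/\mu_{AB}$, with $\kappa=\mu_{AB}k_0$ and $q=2\kappa\sin(\vartheta/2)$. Its value is the same for the incoming and outgoing waves. Replacing $-a_B$ by $f(r_j)$ in each term gives Eq. 3.

In the tail, $x\,dx/ds=s\left(1-\frac{n+2}{2}s^n\right)$. Hence $1/(\xi U|\ell'|)=xA_j^2/(pE_b)$, which gives Eq. 8.

At fixed $R$, the outer root has $s_2\to1$ and $A_2^2\to2/n$. The inner contribution to $M$ comes from $r\sim1/p$, where it is of order $\sqrt{\omega\Lambda}/(pk_0)$. This is smaller than the outer contribution by $w^{-(n-1)/2}$, and Eq. 9 follows.

### 4. Sums over levels

*Oscillating terms.* The square in Eq. 3 contains the phases $2S_1$, $2S_2$ and $S_1\pm S_2$, where $S_j=S(r_j)$. Each is $w$ times an analytic function of $\lambda/w$. By Poisson summation over even $R$, such a term averages to zero unless its phase is linear in $\lambda$ and advances by a multiple of $2\pi$ per step.

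The phases $2S_1$, $2S_2$ and $S_1-S_2$ are not linear, because they have a branch point $(x_c-x)^{3/2}$ where the roots merge. For the remaining phase, we use

$$\frac{dS_j}{d\lambda}=\int^{r_j}\left(\frac{\lambda}{r^2}+\frac12\frac{dE_b}{d\lambda}\right)\frac{dr}{k}+\arccos\frac{\lambda}{pr_j}.$$

In the tail regime, as $\lambda/w\to0$, this tends to 0 for the inner root and to $\pi/2$ for the outer root. Thus $S_1+S_2$ advances by $\pi$ per step there and also averages out. For a general well, $dK_3/dE_b$ denotes the rate averaged over these interference oscillations.

*Rainbow region.* For $|x-x_c|\lesssim w^{-2/3}$, the phase is cubic and Eq. S8 is replaced by an Airy function. This region contains $O(w^{1/3})$ levels, each enhanced by $O(w^{1/3})$ over a typical one. Its share of the sum is $O(w^{-1/3})$. Beyond it there is no stationary point, and the rates are negligible.

*Smoothed sums.* We may therefore drop the cross terms and replace $\cos^2\Phi_j$ by $\frac12$ and $\sum_R$ by $\frac12\int d\lambda$. Equation 8 gives

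$$K_3(v)=4\pi\sigma\Lambda\int_{x<x_c}d\lambda\,\frac{\omega x}{pE_b}\,(A_1^2+A_2^2), \tag{S10}$$

with $E_b(\lambda)$ fixed by Eq. S3. By Eq. S4, $\omega\,d\lambda/E_b$ is invariant under rescaling of $w$. Only the factor $1/p$ scales, so $K_3(v)\propto E_b(v,0)^{-1/2}$.

The angle $\vartheta$ depends only on $s$, so a factor $|f|^2\propto\kappa^{-2\zeta}$ adds $\zeta$ to the exponent. For classical van der Waals scattering, the forward singularity $|f|^2\propto\kappa^{-2/3}\vartheta^{-7/3}\propto s^{-5}$ is integrable against the weight $s^6ds$ that applies for $n=6$.

Replacing also $\sum_v$ by $\int dE_b/\omega$, and using $d\lambda=|\ell'|\,dr$, turns Eq. 3 into Eq. 5. For constant $f$ in the tail, the integrand is proportional to $s^n\,ds$. This gives the rotational fraction $s_2^{n+1}-s_1^{n+1}$, and

$$\frac{dK_3}{dE_b}=\frac{4\pi\sigma\Lambda r_*}{(n+1)E_b}.$$

The vibrational period is

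$$\frac{2\pi}{\omega_0}=\int\frac{dr}{\sqrt{U-E_b}}=\frac{\xi^{-1/n}r_*}{n\sqrt{E_b}}\,\mathrm B\!\left(\tfrac12+\tfrac1n,\tfrac12\right).$$

These two expressions yield Eq. 6.

For any well, $U\ge2\sqrt{E_b(U-E_b)}$ wherever $U>E_b$. Since $\xi<1$, it follows that $\int_{\xi U>E_b}dr/U\le\pi/(\omega_0\sqrt{E_b})$, which is Eq. 7.

*Classical check.* The incoming part of $u_0/r$ carries the flux $2\pi\Lambda$. While the separation crosses $dr$ inwards and outwards, the two atoms travel a total distance $2\,dr$. From $E_b=\xi U\sin^2(\vartheta/2)$, the cross section per unit binding energy is $4\pi|f|^2/(\xi U)$. The product of these three factors reproduces Eq. 5, including its coefficient.

### 5. First-order rate for identical atoms

At leading AGS order, the departing atom exchanges the momentum $q$ with either of the other two, which are then projected onto the molecule [5,12]. Thus

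$$|T|=2(2\pi)^{3/2}\,|t(q)\,\phi(p)\,Y_{Rm_R}(\hat{\mathbf p})|,$$

where $t(q)$ is the Fourier transform of $-Uu_0/r$ and $\phi(p)=\sqrt{2/\pi}\int rj_R(pr)\,u\,dr$. There are three possible pairs, and each event removes three atoms. Nine times Eq. S5, with $\mu=2/3$, gives

$$L_3^{(1)}(v,R)=48\pi\,(2R+1)\,q\,t(q)^2\,\phi(p)^2 . \tag{S11}$$

*The $t$ matrix.* Using $Uu_0=-u_0''$ and integrating by parts, we find $t(q)=-4\pi q\int\sin(qr)\,u_0\,dr$, with a convergence factor at infinity. The phase $qr+z+\pi w_0-\pi/4$ is stationary where $k_0=q$, that is, at $r_*$. Its second derivative there is $nq/(2r_*)$. Hence

$$t(q)=-4\pi\sqrt{\frac{\pi\Lambda r_*}{n}}\,\sin\Theta,\qquad \Theta=\frac{n}{n-2}\,qr_*+\pi w_0 . \tag{S12}$$

*The momentum wave function.* Up to a sign, $u=\sqrt{\omega/\pi k}\cos\left(\int_r^{r_t}k\,dr-\pi/4\right)$, where $r_t$ is the outer turning point. The integrand of $\phi$ is stationary where $k=k_f$. This means $U=E_b+p^2=q^2$, so the point is again $r_*$. The second derivative of the phase is $|U'|/(2k)$, and therefore

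$$\phi(p)^2=\frac{2\omega}{\pi p\,k\,|U'|}\cos^2\!\left(\Sigma-\frac\pi4\right),\qquad \Sigma=\int_{\lambda/p}^{r_*}k_f\,dr+\int_{r_*}^{r_t}k\,dr . \tag{S13}$$

Both integrals also have a stationary point on the repulsive wall. Its relative weight is $|U'(r_*)/U'_{\rm wall}|$, which vanishes for a small core. Inserting $k=p\sqrt{1-x^2}$, $|U'|=nq^2/r_*$, $2R+1=xqr_*$ and $q^2=4E_b/3$ into Eqs. S11–S13 gives Eq. 10. Its exponents follow from Eq. S4 and $r_*\propto E_b^{-1/n}$.

*Relation to Ref. [5].* Equation S13 has the envelope $E_b^{-3/2}$ for every $n$. This accounts for the nearly common slope found there for different potentials, whose exponent was fitted as $1.44(3)$ over a finite range. Matching Eq. S1 to an Airy function shows that the outermost lobe has a weight proportional to $\omega/|U'|^{2/3}\propto w^{-1/3}$.

For a contact third atom, the leading AGS order is Eq. S6 with $u_0$ replaced by $r$. It is therefore proportional to $(2R+1)\,p\,\phi^2\propto(2R+1)/E_b$.

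*Sum over levels.* Every oscillating phase that contains $\Sigma$ has a branch point $(1-x)^{3/2}$. The phase $\Theta$ is a non-constant even function of $\lambda$. None of these phases is linear, so the two squared trigonometric factors average to $1/4$. The region near $x=1$ is an Airy region as before. With $\int_0^1x\,dx/\sqrt{1-x^2}=1$,

$$\frac{dL_3^{(1)}}{dE_b}=\frac{288\pi^3}{n^2}\,\frac{\Lambda qr_*^4}{E_b}.$$

For $n=6$, $qr_*^3=\beta^2$, which gives Eq. 11.

### 6. Values for rubidium

The parameters $C_6=4710.22$ a.u. and $a=100.36\,a_0$ [4] give $\beta=165.3\,a_0$ and $\Lambda=84.8\,a_0$. Between 1 and $77\,\mathrm{GHz}\times h$, $r_*$ falls from $53.4\,a_0$ to $25.9\,a_0$. The integral of Eq. 11 over this range is

$$48\pi^3\Lambda\beta^2\,\Delta r_*=9.5\times10^{10}\,a_0^4 .$$

With $\hbar a_0^4/m_A=5.73\times10^{-39}\,\mathrm{cm^6\,s^{-1}}$, this equals $5.4\times10^{-28}\,\mathrm{cm^6\,s^{-1}}$.
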